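# Long-range behaviors of the resonance interatomic energy near an arbitrary bundle of cosmic strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonance interatomic energy of two identical entangled atoms near a bundle of parallel cosmic strings. The number, positions and core profiles of the strings are arbitrary, and the parameter $\nu=(1-4G\mu)^{-1}$ of the whole bundle is any real number larger than unity. For atoms coupled to a massless scalar field and separated by a large distance $R$ along the bundle, the energy is asymptotically $\nu$ times its Minkowski value at all transverse positions. This factor was previously obtained for an atom lying on a single thin string. A correction of order $R^{-2}\ln R$ measures an area deficit, which vanishes only for a single thin string. We also obtain the energy at transverse distances of order $\sqrt{R/\omega_0}$, where $\omega_0$ is the transition frequency. For atoms coupled to the electromagnetic field, the strings change the power law itself, from $R^{-1}$ to $R^{-\min(\nu,2)}$. The amplitude of the $R^{-\nu}$ term is found in closed form, exactly in the string tensions. For finitely many thin strings with $\nu<2$, it determines the position and tension of each one.

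## I. INTRODUCTION

Two identical atoms that share one excitation interact through the exchange of field quanta. The resulting resonance energy is of second order in the coupling, and in free space its amplitude falls off only as $R^{-1}$. It is therefore sensitive to the environment over long distances, as studies near mirrors and inside waveguides have shown [1,2].

A cosmic string provides such an environment without any boundary. Zhou and Yu [3] considered two atoms coupled to a massless scalar field near one infinitely thin string, and evaluated the energy in two cases. If an atom lies on the string, the Minkowski value is multiplied by $\nu$. If $\nu$ is an integer, the energy is a sum over $\nu$ images, resembling that near a mirror. They suggested that the effect could distinguish different string spacetimes.

Later work addressed the collective decay and entanglement dynamics of two atoms, also for electromagnetic coupling [4–6]. Most recently, Dubey [7] obtained the dissipative coefficients of accelerated atoms for arbitrary $\nu$, leaving the exchange coupling aside. That work found a short-distance exponent $\min(2\nu,4)$ in the subradiant rate, produced by a competition between angular modes that will also appear below. All these studies concern one ideal cone, whose Green functions are known exactly [8,9]. The effects of a circular core on vacuum fluctuations have also been analyzed [10]. For several strings, or a core without rotational symmetry, the variables do not separate in general and these solutions are unavailable.

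In this paper we determine the long-range resonance energy for every bounded distribution of parallel strings of positive tension with $4G\mu<1$, without expanding in $G\mu$. The main results are Eqs. (21), (24) and (30). They rest on a low-energy expansion of the transverse modes. For smooth manifolds with conical or Euclidean ends, such expansions and the role of harmonic functions in them are well established [11]. We need singular metrics and explicit coefficients, so we give a direct derivation. To our knowledge the resulting laws for general bundles are new, and the electromagnetic $R^{-\nu}$ law has not been stated even for one string.

Section II describes the spacetime and expresses the energy through a spectral density. Section III constructs the field modes. Sections IV and V treat the scalar and electromagnetic couplings, and Sec. VI contains our conclusions. We set $\hbar=c=1$.

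## II. THE SPACETIME AND THE FORMALISM

Static strings parallel to the $z$ axis produce the exact metric [12]

$$
ds^2=dt^2-dz^2-\rho(w)|dw|^2,\qquad
\rho(w)=\frac1{\nu^2}\exp\Big[-8G\!\int\!\ln|w-w'|\,d\mu(w')\Big].\tag{1}
$$

Here $w$ is a complex coordinate, and the mass distribution $d\mu$ is any positive measure of compact support. Its total mass $\mu$ satisfies $0<4G\mu<1$, and $\nu=(1-4G\mu)^{-1}$. Point masses represent thin strings. The prefactor $\nu^{-2}$ fixes the scale of $w$, and we choose the origin so that $\int w\,d\mu=0$. The symbols $\nabla$ and $d^2w$ refer to the flat $w$ plane.

Jensen's inequality gives

$$
\rho(w)\le\bar\rho(w)\equiv\frac1{\nu^2\mu}\int|w-w'|^{-8G\mu}\,d\mu(w'),\tag{2}
$$

so $\rho$ is locally in $L^p$ for some $p>1$.

Far from the strings the geometry is exactly conical. Indeed, for large $|w|$, $\sqrt\rho$ is the modulus of $\nu^{-1}w^{1/\nu-1}(1+\sum_{n\ge2}\alpha_nw^{-n})$. A primitive of this function is
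$$\zeta=w^{1/\nu}\Big[1+\sum_{n\ge2}\frac{\alpha_nw^{-n}}{1-n\nu}\Big].$$
The variable $W=\zeta^\nu\equiv r^\nu e^{i\nu\theta}$ is then a single-valued coordinate near infinity. In it the transverse metric is $dr^2+r^2d\theta^2$, with $0\le\theta<2\pi/\nu$, and

$$
w=W+\sum_{n\ge1}\gamma_nW^{-n}.\tag{3}
$$

Let $D$ be the interior of a circle $r=a$ in this region. Unless stated otherwise, $a$ is so large that $D$ also contains the transverse positions $w_A,w_B$ of the atoms.

The area that $D$ lacks in comparison with an ideal cone does not depend on $a$. It equals

$$
\mathcal A\equiv\frac{\pi a^2}{\nu}-\int_D\rho\,d^2w=\int_{\mathbb C}(\bar\rho-\rho)\,d^2w.\tag{4}
$$

To obtain the second form, let $b=a^\nu\to\infty$. By Eq. (3), $D$ and the disc $|w|<b$ differ by a set of bounded coordinate area, on which $\rho\to0$. Moreover, $\int_{|w|<b}\bar\rho\,d^2w=\pi a^2/\nu+O(b^{-8G\mu})$, since the term linear in $w'$ vanishes by symmetry. This proves Eq. (4).

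Equality in Eq. (2) requires $|w-w'|$ to be constant on the support of $d\mu$. Hence $\mathcal A\ge0$, with equality only for a single thin string. This sign is an instance of Huber's isoperimetric inequality [13].

We use the atomic model of Ref. [3]. Two static two-level atoms of frequency $\omega_0$ are prepared in $|\psi_\pm\rangle=(|g_Ae_B\rangle\pm|e_Ag_B\rangle)/\sqrt2$. Each interacts through $\lambda\sigma_2\phi$ with a minimally coupled massless scalar field. To second order, the formalism of Dalibard, Dupont-Roc and Cohen-Tannoudji [14] gives the interatomic part of the energy as [3]

$$
\delta E=\mp\frac{i\lambda^2}{8}\int_0^\infty d\tau\,\cos(\omega_0\tau)\,\langle0|[\phi(\tau,\mathbf x_A),\phi(0,\mathbf x_B)]|0\rangle+(A\rightleftharpoons B).\tag{5}
$$

For $\tau>0$ the commutator is $-i$ times the retarded Green function. Therefore

$$
\delta E=\mp\frac{\lambda^2}{4}\,\mathrm{Re}\,\mathcal G,\tag{6}
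$$

where $\mathcal G$ is the outgoing Green function at frequency $\omega_0$. In Minkowski spacetime, $\mathcal G=e^{i\omega_0R}/4\pi R$.

Let $L=-\rho^{-1}\nabla^2$ be the self-adjoint operator on $L^2(\rho\,d^2w)$ defined by the energy $\int|\nabla f|^2d^2w$. For one thin string this selects the regular Bessel modes used in Ref. [3]. We show below that its spectral measure has a kernel $S(k;w_A,w_B)\,k\,dk$. From now on $z=z_A-z_B>0$. Solving the one-dimensional equation in $z$ gives

$$
\mathcal G=\int_0^\infty k\,dk\,S(k)\,\frac{ie^{i\kappa z}}{2\kappa}
=-\frac i2\int_{\mathcal C}S(k)\,e^{i\kappa z}d\kappa,\qquad k^2=\omega_0^2-\kappa^2,\tag{7}
$$

where $\mathcal C$ runs from $\omega_0$ to $0$ and then to $i\infty$.

## III. FIELD MODES IN THE PRESENCE OF THE BUNDLE

**(1) The spectral density.**

We replace the exterior cone by its exact boundary condition at $r=a$, a standard device in scattering theory [15]. The wave number is taken in
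$$\Omega=\{0<|k|\le k_1,\ |\arg k|\le\pi/3,\ |\mathrm{Im}\,k|\le\epsilon\},$$
where $k_1>\omega_0$ is arbitrary and $\epsilon$ is sufficiently small.

Put $\beta=\nu|m|$ for integer $m$, and $q=e^{\mp i\pi/2}ka$. The outgoing $(+)$ and incoming $(-)$ waves are $K_\beta(qr/a)e^{i\nu m\theta}$. Define

$$
\Lambda^\pm_\beta=-\frac{qK'_\beta(q)}{K_\beta(q)},\qquad c^\pm_\beta=\frac{e^{\pm i\pi\beta/2}}{K_\beta(q)}.\tag{8}
$$

The Bessel Wronskians [16] give

$$
kaJ'_\beta(ka)+\Lambda_\beta^\pm J_\beta(ka)=c^\pm_\beta,\qquad
\Lambda^-_\beta-\Lambda^+_\beta=i\pi c_\beta^+c_\beta^-.\tag{9}
$$

Estimates uniform in $m$ follow from the representation, valid for $\beta>0$ and $|\arg q|<\pi$,

$$
N_\beta(q)\equiv\frac{2(q/2)^\beta K_\beta(q)}{\Gamma(\beta)}
=\frac{e^{-q}}{\Gamma(2\beta)}\int_0^\infty e^{-x}[x(x+2q)]^{\beta-1/2}dx.\tag{10}
$$

Since $|x(x+2q)|\le(x+|q|)^2$, we have $|N_\beta|\le e^{2|q|}$ for $\beta\ge1/2$. The single function $N_{\nu-1}$ is also bounded for bounded $q$.

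The relations $N_\beta(0)=1$ and $N'_\beta=-qN_{\beta-1}/[2(\beta-1)]$ now give $N'_\beta=O(q/\beta)$ and $N_\beta=1+O(q^2/\beta)$ for $m\ne0$. Hankel functions of real order have no positive zeros. Thus, for small $\epsilon$, these $N_\beta$ are uniformly bounded away from zero in $\Omega$. It follows that, uniformly in $m\neq0$,

$$
\Lambda^\pm_\beta=\beta+O(k^2),\qquad c^\pm_\beta=\frac{2(ka/2)^\beta}{\Gamma(\beta)}\,[1+O(k^2)].\tag{11}
$$

For $f$ in the Sobolev space $H^1(D)$, write $f|_{r=a}=\sum_mf_me^{i\nu m\theta}$. The equation $Lf=k^2f$ with an outgoing or incoming condition corresponds to the symmetric bilinear form

$$
B^\pm_k(f,h)=\int_D(\nabla f\cdot\nabla h-k^2\rho fh)\,d^2w+\frac{2\pi}\nu\sum_m\Lambda^\pm_{\nu|m|}f_mh_{-m}.\tag{12}
$$

By Eqs. (2) and (11), this is a coercive form plus a compact one. It is therefore invertible whenever it has no null vector.

Let $f$ be a null vector for real $k>0$. Equation (9) gives $\mathrm{Im}\,\Lambda^\pm_\beta=\mp\pi|c_\beta^\pm|^2/2$, so taking $h=\bar f$ shows that all $f_m$ vanish. Then $f$, extended by zero, solves $\nabla^2f=-k^2\rho f$ in the whole plane. In two dimensions, a solution with a potential in $L^p_{\rm loc}$, $p>1$, vanishes identically if it vanishes on an open set [17]. Hence $f=0$, and $(B_k^\pm)^{-1}$ is analytic near the positive axis.

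Let $u_m^\pm$ be the solution that equals $J_\beta(kr)e^{i\nu m\theta}$ plus outgoing or incoming waves for $r>a$. By Eq. (9), it is determined by

$$
B^\pm_k(u_m^\pm,h)=\frac{2\pi}\nu\,c^\pm_\beta\,h_{-m}\quad\text{for all }h.\tag{13}
$$

The inverses of $B_k^\pm$ give the two boundary values $g^\pm$ of the resolvent kernel of $L$. The identity $(B^+)^{-1}-(B^-)^{-1}=(B^+)^{-1}(B^--B^+)(B^-)^{-1}$, with Eqs. (9) and (13), yields
$$g^+-g^-=\frac{i\nu}2\sum_mu_m^+(w_A)u^-_{-m}(w_B).$$
Stone's formula, $S=(g^+-g^-)/i\pi$, then gives

$$
S(k)=\frac\nu{2\pi}\sum_mu^+_m(w_A)\,u^-_{-m}(w_B).\tag{14}
$$

There is no eigenvalue at $k=0$, because constants are not normalizable. The series converges by Eq. (11).

Since $\rho\in L^p_{\rm loc}$, interior elliptic regularity converts $H^1$ estimates of solutions into pointwise estimates, even on a string. Wherever $\rho$ is smooth, it also controls their derivatives.

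**(2) Small wave numbers.**

Consider $B_k^\pm(f,h)=F(h)$ for a bounded linear functional $F$. Split $f=f_0+\tilde f$, where the constant $f_0$ is the boundary mean. On functions of zero boundary mean, $B_k^\pm=B_*+O(k^2)$, where
$$B_*(f,h)=\int_D\nabla f\cdot\nabla h\,d^2w+2\pi\sum_m|m|f_mh_{-m}.$$
This form is coercive there by Poincaré's inequality. Testing with $\tilde h$ and with $1$ gives

$$
\begin{aligned}
&[B_*+O(k^2)](\tilde f,\tilde h)=F(\tilde h)+k^2f_0\int_D\rho\tilde h\,d^2w,\\
&\Big(\frac{2\pi}\nu\Lambda^\pm_0-k^2\!\int_D\rho\,d^2w\Big)f_0=F(1)+k^2\!\int_D\rho\tilde f\,d^2w.
\end{aligned}\tag{15}
$$

We solve the first equation for $\tilde f$ and insert it into the second. Using $K_0(q)=-\ln q+O(1)$ and $qK_1(q)=1+\frac12q^2\ln q+O(q^2)$, the coefficient of $f_0$ becomes

$$
\frac{2\pi}\nu\Lambda_0^\pm-k^2\!\int_D\rho\,d^2w+O(k^4)
=\frac{2\pi}{\nu K_0(q)}\Big[1-\frac{\nu\mathcal A}{2\pi}k^2\ln(ka)+O(k^2)\Big].\tag{16}
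$$

This is nonzero for small $k$. Thus $B_k^\pm$ is invertible throughout $\Omega$ when $\epsilon$ is small.

For $m=0$ we have $F(\tilde h)=0$ and $F(1)=2\pi/[\nu K_0(q)]$. Equations (15) and (16) give

$$
u^\pm_0=1+\frac{\nu\mathcal A}{2\pi}k^2\ln(ka)+O(k^2),\qquad
\nabla u_0^\pm=-k^2\nabla v+O(k^4\ln k),\tag{17}
$$

where $B_*(v,\tilde h)=-\int_D\rho\tilde h\,d^2w$. Equivalently, $v$ solves $\nabla^2v=\rho$ in the plane, with $v=r^2/4+O(\ln r)$ at infinity. This fixes $v$ up to a constant.

For $m\ne0$ we have $F(1)=0$. Then $f_0=O(k^2\ln k)\|F\|$ and $\tilde f=B_*^{-1}F+O(k^2)\|F\|$.

For $m=1$, the function $B_*^{-1}F$ can be found exactly for every bundle, because the coordinate $w$ is itself harmonic. By Eq. (3), $w$ has zero boundary mean. On integrating $B_*(w,h)$ by parts, the terms $W^{-n}$ cancel against the boundary sum, leaving $B_*(w,h)=4\pi a^\nu h_{-1}$. Comparison with Eqs. (11) and (13) gives

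$$
u^\pm_1=\frac{(k/2)^\nu}{\Gamma(\nu+1)}\,[w+O(k^2\ln k)],\qquad
\nabla u^\pm_1=\frac{(k/2)^\nu}{\Gamma(\nu+1)}\,[\nabla w+O(k^2)].\tag{18}
$$

For $m=-1$, $w$ is replaced by $\bar w$. The remaining modes obey $\sum_{|m|\ge2}\|u_m^\pm\|_{H^1}=O(k^{2\nu})$. In particular, $S$ is analytic and bounded in $\Omega$.

**(3) Large axial separations.**

For small $\eta>0$, the map $\kappa\mapsto k$ sends the rectangle $0\le\mathrm{Re}\,\kappa\le\omega_0$, $0\le\mathrm{Im}\,\kappa\le\eta$ into $\Omega\cup\{0\}$, with $|\arg k|\le\pi/4$. We may therefore deform $\mathcal C$ into the path $\omega_0\to\omega_0+i\eta\to i\eta\to i\infty$.

The horizontal segment contributes $O(e^{-\eta z})$. So does the last segment, on which $k$ is real. To see this, note that point evaluation is bounded in the graph norm of $L$, so that
$$\int_0^\infty S(k;w,w)\,(1+k^2)^{-2}\,k\,dk<\infty.$$
The Cauchy–Schwarz inequality extends this bound to $|S(k;w_A,w_B)|$. Where $\rho$ is smooth, the same argument with $L^2$ in place of $L$ covers first derivatives at each atom.

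Only the first segment remains:

$$
\mathcal G=\frac{e^{i\omega_0z}}2\int_0^\eta S(k)\,e^{-sz}ds+O(e^{-\eta z}),\qquad k^2=s^2-2i\omega_0s.\tag{19}
$$

The constants in all remainders below may depend on the bundle, on $\omega_0$ and on the stated range of transverse positions.

## IV. RESONANCE INTERATOMIC ENERGY OF TWO ATOMS COUPLED TO THE SCALAR FIELD

**(1) Fixed transverse positions.**

The atoms may lie outside the bundle, between the strings, inside a core or on a thin string. Since $\nu>1$, Eqs. (14), (17) and (18) give

$$
S(k)=\frac\nu{2\pi}\Big[1+\frac{\nu\mathcal A}\pi k^2\ln(ka)+O(k^2)\Big].\tag{20}
$$

In Eq. (19) we have $k^2\ln(ka)=-i\omega_0s\ln s+O(s)$, and $\int_0^\infty s\ln s\,e^{-sz}ds=-z^{-2}\ln z+O(z^{-2})$. The geodesic distance between the atoms is $R=z+O(z^{-1})$. Equation (6) therefore becomes

$$
\boxed{\;\delta E=\mp\frac{\lambda^2\nu}{16\pi}\left[\frac{\cos(\omega_0R)}R-\frac{\nu\omega_0\mathcal A}\pi\,\frac{\ln(\omega_0R)}{R^2}\,\sin(\omega_0R)+O(R^{-2})\right].\;}\tag{21}
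$$

The first term is the expression found in Ref. [3] for an atom on a single thin string. At long range it holds for every position of both atoms and for every bundle. For one thin string with integer $\nu$, it agrees with the image sum of Ref. [3], since all $\nu$ image distances equal $R+O(R^{-1})$.

This behavior limits the analogy with a reflecting boundary. For atoms at heights $h_A,h_B$ above a Dirichlet plane, the image cancels the $R^{-1}$ term and leaves $\mp\lambda^2\omega_0h_Ah_B\sin(\omega_0R)/8\pi R^2$. The mirror thus suppresses the long-range interaction along it, whereas strings always enhance it.

The second term is also independent of the atomic positions. By Eq. (4), it is absent if and only if the bundle is a single thin string. As an example, take two equal thin strings a proper distance $\ell$ apart. The ideal cone is recovered by cutting along the segment that joins them and inserting two isosceles triangles with base angles $2\pi G\mu$. Hence $\mathcal A=\frac12\ell^2\tan(2\pi G\mu)$.

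**(2) Transverse distances of order $\sqrt{z/\omega_0}$.**

To find where the factor $\nu$ gives way to a position-dependent pattern, we keep $a$ fixed and allow $2a\le r_A,r_B\le C\sqrt z$. Below, $C$ denotes constants independent of $z$. The modes do not depend on the choice of $a$, so Eq. (14) still holds, with

$$
u_m^\pm=J_{\nu|m|}(kr)e^{i\nu m\theta}+\sum_nb^\pm_{mn}\frac{K_{\nu|n|}(qr/a)}{K_{\nu|n|}(q)}e^{i\nu n\theta}.\tag{22}
$$

The estimates of Sec. III, evaluated at $r=a$, give $\sum_m\sup_n|b^\pm_{mn}|=O(k)$ in $\Omega$. By Eq. (10), the ratio of $K$ functions is $O(2^{-\nu|n|}e^{2|k|r})$ for $n\neq0$. The same bound for $n=0$ follows from the small- and large-argument forms of $K_0$. Finally, $|J_\beta(x)|\le|x/2|^\beta e^{|x|}/\Gamma(\beta+1)\le2^{-\beta}e^{2|x|}$. Consequently

$$
S=S_c+O\big(|k|e^{2|k|(r_A+r_B)}\big),\qquad
S_c=\frac\nu{2\pi}\sum_me^{i\nu m\Delta\theta}J_{\nu|m|}(kr_A)J_{\nu|m|}(kr_B),\tag{23}
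$$

where $\Delta\theta=\theta_A-\theta_B$.

The horizontal segment of the contour now contributes $O(e^{C\sqrt z-\eta z})$. The bound on the last segment is uniform, because each atom has a flat neighborhood of fixed radius.

On the first segment, the error in Eq. (23) contributes at most
$$C\int_0^\infty\sqrt s\,e^{C\sqrt{sz}-sz}ds=O(z^{-3/2}).$$
By Cauchy's estimate, replacing $k^2$ by $-2i\omega_0s$ changes $S_c$ by $O(se^{C\sqrt{sz}})$, which contributes $O(z^{-2})$. Extending the integral to infinity then costs an exponentially small amount.

The bound on $J_\beta$ lets us integrate term by term with Weber's formula [16],
$$\int_0^\infty e^{-sz}J_\beta(x\sqrt s)J_\beta(y\sqrt s)\,ds=\frac1z\,e^{-(x^2+y^2)/4z}I_\beta\Big(\frac{xy}{2z}\Big).$$
We obtain

$$
\boxed{\;\delta E=\mp\frac{\lambda^2}{16\pi z}\,\mathrm{Re}\Big[e^{i\omega_0[z+(r_A^2+r_B^2)/2z]}\,F_\nu\Big(\frac{\omega_0r_Ar_B}z,\Delta\theta\Big)\Big]+O(z^{-3/2}),\;}\tag{24}
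$$

with

$$
F_\nu(X,\Delta\theta)=\nu\sum_me^{-i\pi\nu|m|/2}J_{\nu|m|}(X)\,e^{i\nu m\Delta\theta}.\tag{25}
$$

This series is familiar from the Schrödinger propagator on an ideal cone [18], and related diffraction patterns occur in lensing by one string [19]. Equation (24) shows that it governs every bundle with the same total mass.

For integer $\nu$, the Jacobi–Anger expansion gives $F_\nu=\sum_{n=0}^{\nu-1}e^{-iX\cos(\Delta\theta+2\pi n/\nu)}$, which is the image sum of Ref. [3] in this regime. For any $\nu$, $F_\nu\to\nu$ as $X\to0$. The enhancement by $\nu$ thus sets in when $z\gg\omega_0r_Ar_B$.

## V. RESONANCE INTERATOMIC ENERGY OF TWO ATOMS COUPLED TO THE ELECTROMAGNETIC FIELD

We now give the atoms real transition dipole moments $\mathbf d_A,\mathbf d_B$. They may lie at any points near which $\rho$ is smooth, including points inside smooth cores. Vector components refer to the orthonormal frame along $\mathrm{Re}\,w$, $\mathrm{Im}\,w$ and $z$, and we write $\hat\nabla=\rho^{-1/2}\nabla$. In Heaviside–Lorentz units, the standard Green-tensor counterpart of Eq. (6) is (see, e.g., Ref. [2])

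$$
\delta E=\mp\mathrm{Re}\,\mathcal G^{\rm EM},\qquad
\mathcal G^{\rm EM}=\omega_0^2\,\mathbf d_A\cdot\big[\mathrm{curl\,curl}-(\omega_0+i0)^2\big]^{-1}(\mathbf x_A,\mathbf x_B)\cdot\mathbf d_B.\tag{26}
$$

Each scalar mode $u$ generates three vector modes,
$$\mathbf e_1=\hat\nabla u/k,\qquad \mathbf e_2=\hat{\mathbf z}\times\mathbf e_1,\qquad \mathbf e_3=u\,\hat{\mathbf z}.$$
These form a complete orthonormal set. Indeed, the $L^2$ norm of a transverse one-form does not depend on $\rho$, so the Helmholtz decomposition of the flat plane applies. At a thin string, we use the boundary condition defined by these modes. It is the usual finite-energy choice of TE and TM modes [9].

For a dependence $e^{ipz}$, the equation $Lu=k^2u$ gives
$$\mathrm{curl}\,\mathbf e_1=ip\,\mathbf e_2,\qquad
\mathrm{curl}\,\mathbf e_2=-ip\,\mathbf e_1-k\,\mathbf e_3,\qquad
\mathrm{curl}\,\mathbf e_3=-k\,\mathbf e_2.$$
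Thus $\mathrm{curl\,curl}=k^2+p^2-\mathbf n\mathbf n^\dagger$ with $\mathbf n=k\mathbf e_1+ip\,\mathbf e_3$, and
$$\omega_0^2(\mathrm{curl\,curl}-\omega_0^2)^{-1}=\frac{\omega_0^2-\mathbf n\mathbf n^\dagger}{k^2+p^2-\omega_0^2}.$$

For $z>0$, the integral over $p$ is given by the residue at $p=\kappa$. There the numerator equals
$$(k\mathbf e_3+i\kappa\mathbf e_1)(k\mathbf e_3^\dagger-i\kappa\mathbf e_1^\dagger)+\omega_0^2\,\mathbf e_2\mathbf e_2^\dagger.$$
Hence $\mathcal G^{\rm EM}$ is given by Eqs. (7) and (19), with $S$ replaced by

$$
\begin{aligned}
T=\frac1{k^2}\Big\{&(k^2d_A^z+i\kappa\,\mathbf d_A\!\cdot\!\hat\nabla_A)(k^2d_B^z-i\kappa\,\mathbf d_B\!\cdot\!\hat\nabla_B)\\
&+\omega_0^2\,[\mathbf d_A\!\cdot\!(\hat{\mathbf z}\times\hat\nabla_A)]\,[\mathbf d_B\!\cdot\!(\hat{\mathbf z}\times\hat\nabla_B)]\Big\}S.
\end{aligned}\tag{27}
$$

We keep the transverse positions fixed and insert Eqs. (17) and (18), using $\kappa=\omega_0+O(k^2)$. The modes $m=\pm1$ combine into $w_A\bar w_B+\bar w_Aw_B$. Either pair of transverse derivatives in Eq. (27) turns this into $2\,\mathbf d_A^\perp\cdot\mathbf d_B^\perp/\sqrt{\rho_A\rho_B}$, where $\rho_A=\rho(w_A)$ and $\rho_B=\rho(w_B)$. The modes with $|m|\ge2$ contribute $O(k^{4\nu-2})$, which is smaller than $k^{2\nu}$. Adding the mode $m=0$, we find

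$$
T=\frac{\nu\omega_0^2\,(k/2)^{2\nu-2}}{2\pi\,\Gamma(\nu+1)^2}\,\frac{\mathbf d_A^\perp\cdot\mathbf d_B^\perp}{\sqrt{\rho_A\rho_B}}+\frac{\nu k^2}{2\pi}\,Q+O(k^{2\nu})+O(k^4\ln k),\tag{28}
$$

where, with $\mathbf V=\hat\nabla v$,

$$
Q=(d_A^z-i\omega_0\,\mathbf d_A\!\cdot\!\mathbf V_A)(d_B^z+i\omega_0\,\mathbf d_B\!\cdot\!\mathbf V_B)
+\omega_0^2\,[\mathbf d_A\!\cdot\!(\hat{\mathbf z}\times\mathbf V_A)]\,[\mathbf d_B\!\cdot\!(\hat{\mathbf z}\times\mathbf V_B)].\tag{29}
$$

On the contour of Eq. (19),
$$(k/2)^{2\nu-2}=e^{-i\pi(\nu-1)/2}(\omega_0s/2)^{\nu-1}[1+O(s)].$$
Using $\int_0^\infty s^{\nu-1}e^{-sz}ds=\Gamma(\nu)z^{-\nu}$, we arrive at

$$
\boxed{\begin{aligned}
\delta E={}&\mp\frac{\omega_0^2\,(\omega_0/2)^{\nu-1}}{4\pi\,\Gamma(\nu+1)}\,\frac{\mathbf d_A^\perp\cdot\mathbf d_B^\perp}{\sqrt{\rho_A\rho_B}}\,\frac{\cos[\omega_0R-\frac\pi2(\nu-1)]}{R^\nu}\\
&\mp\frac{\nu\omega_0}{2\pi R^2}\,\mathrm{Im}\big(Qe^{i\omega_0R}\big)+O(R^{-1-\nu})+O(R^{-3}\ln R).
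\end{aligned}}\tag{30}
$$

This holds for every bundle and every $\nu>1$. For thin strings of masses $\mu_j$ at $w_j$, the factor in the first line is
$$\rho^{-1/2}=\nu\prod_j|w-w_j|^{4G\mu_j}.$$
For a single thin string, $\rho^{-1/2}=\nu r^{\nu-1}$ and $\mathbf V=r\,\hat{\mathbf r}/2$. We now discuss three cases.

**(1) $\nu\to1$.**

The first line of Eq. (30) reduces to $\mp\omega_0^2\,\mathbf d_A^\perp\cdot\mathbf d_B^\perp\cos(\omega_0R)/4\pi R$. For axial dipoles the second line reduces to $\mp\omega_0d_A^zd_B^z\sin(\omega_0R)/2\pi R^2$. These are the far-zone energies in Minkowski spacetime. For general $\nu$, the axial energy is multiplied by $\nu$, as in the scalar case.

**(2) $\nu\ge2$.**

The energy is $O(R^{-2})$ for all polarizations. The value $\nu=2$ tests both coefficients at once. Take one thin string and two transverse dipoles at the same $(r,\theta)$. Each line of Eq. (30) then contributes
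$$\mp\frac{\omega_0^3r^2}{4\pi R^2}\,\mathbf d_A\cdot\mathbf d_B\,\sin(\omega_0R).$$
Independently, this cone has one image, with reversed dipole moment, at distance $\sqrt{R^2+4r^2}$. To leading order the direct and image terms give
$$\mp\frac{\omega_0^2\,\mathbf d_A\cdot\mathbf d_B}{4\pi R}\Big[\cos(\omega_0R)-\cos\Big(\omega_0R+\frac{2\omega_0r^2}R\Big)\Big]
\simeq\mp\frac{\omega_0^3r^2}{2\pi R^2}\,\mathbf d_A\cdot\mathbf d_B\,\sin(\omega_0R),$$
which equals the sum of the two lines.

**(3) $1<\nu<2$.**

This range includes realistic strings. Whenever $\mathbf d_A^\perp\cdot\mathbf d_B^\perp\ne0$, the energy decays as $R^{-\nu}$ and its phase is shifted by $\pi(\nu-1)/2$. Its amplitude relative to the Minkowski one therefore tends to zero, however light the strings are. The scalar model, which predicts an enhancement, gives the opposite trend. A finite set of images cannot reproduce this behavior, since it produces only integer powers of $R$.

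The amplitude also allows the strings to be located. Place both atoms at the same transverse point, with known parallel transverse dipoles. The exponent in Eq. (30) gives $\nu$, and the amplitude then gives $\rho$ at that point.

Repeat this over any small string-free disc, with local Cartesian complex coordinate $\zeta$. There $|dw/d\zeta|=\rho^{-1/2}$. A holomorphic function is fixed by its modulus up to a constant phase, so $w(\zeta)$ is determined up to a rigid motion. Hence $\rho$ is known as a function of $w$ on the disc. For finitely many thin strings, Eq. (1) gives

$$
-\frac{\partial\ln\rho}{\partial w}=\sum_j\frac{4G\mu_j}{w-w_j}.\tag{31}
$$

A rational function is determined by its values on an open set. Its poles and residues therefore give the number, positions and tensions of all the strings. For smooth complete manifolds, local wave data are known to determine the metric [20]. Here the reconstruction is explicit and uses one atomic frequency.

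## VI. CONCLUSIONS

We have obtained the long-range resonance interatomic energy along an arbitrary bundle of parallel cosmic strings. For the scalar field, the factor $\nu$ of Ref. [3] holds asymptotically for all atomic positions and all mass distributions. The logarithmic correction distinguishes a single thin string from every other bundle of the same mass. At transverse distances of order $\sqrt{R/\omega_0}$, the leading energy depends on the bundle only through $\nu$.

For the electromagnetic field, the $R^{-1}$ law is replaced by $R^{-\min(\nu,2)}$ for generic polarizations. The coefficient of $R^{-\nu}$ is fixed by the conformal factor at the two atoms. When $\nu<2$, it determines any finite configuration of thin strings.

These results are exact in $G\mu$, of second order in the atom–field coupling, and asymptotic in the separation along the strings. The scalar results assume minimal coupling, and a curvature coupling is known to produce additional long-range effects of the core [10]. For a single light string, the relative change of the electromagnetic amplitude is of order $G\mu\ln(R/\omega_0r_Ar_B)$, so the reconstruction is a statement of principle for cosmological tensions.
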